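\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\m}{\mathfrak m}
\newcommand{\Tb}{\overline T}
\newcommand{\KS}{\mathrm{KS}}
\newcommand{\bid}{{\textstyle\bigcap}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
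\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Rigidity of Kolyvagin systems]{The rigidity of Kolyvagin systems in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur and Rubin proved that Kolyvagin systems of core rank one form a free module of rank one, assuming $p\geq5$ when the residual representation is self-dual. We prove this theorem for every prime $p$, in every positive core rank and over finite Gorenstein rings. We also replace the usual hypothesis on the cohomology of the Galois image by a condition which is necessary and sufficient. The result applies to every elliptic curve over $\Q$ whose $2$-adic representation is surjective.
\end{abstract}

\maketitle

\section{Introduction}

A Kolyvagin system consists of infinitely many Galois cohomology classes, linked by local relations at auxiliary primes. The central theorem of Mazur and Rubin (\cite{MR1}) says that these relations are rigid: when the core rank is one, their solutions form a free module of rank one, and a basis determines the dual Selmer group. Thus a Kolyvagin system derived from an Euler system is a multiple of one built from regulators. This is how the theory produces refined class number formulas.

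The theorem has two hypotheses which exclude small primes. Let $\Tb$ be the residual representation, $\Tb^*$ its Cartier dual, and $p$ the residue characteristic. Hypothesis (H.4) of \cite[\S3.5]{MR1} requires $p\geq5$ if $\Tb\simeq\Tb^*$. Hypothesis (H.3) requires that $H^1(L/\Q,\Tb)$ and $H^1(L/\Q,\Tb^*)$ vanish, where $L$ is the field cut out by the representation and the $p$-power roots of unity. For an elliptic curve, the first fails for $p=2,3$. If the $2$-adic representation is surjective, the second also fails for $p=2$, because $H^1(\GL_2(\Z/4\Z),\F_2^2)\neq0$.

In this paper we remove the first hypothesis and find the optimal form of the second. We work over a number field $K$, with any core rank $r\geq1$, and with coefficients in a finite local Gorenstein ring. Take as auxiliary primes those whose Frobenius lies in a fixed suitable conjugacy class. Let $N$ (resp.\ $N^*$) be the space of residual Selmer classes (resp.\ dual Selmer classes) which are locally trivial at all of these primes. Under the remaining standard hypotheses, our main theorem (Theorem \ref{main}) states that
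\begin{equation}\label{intro}
\KS_r(T)\text{ is free of rank one}\quad\Longleftrightarrow\quad \dim N<r\ \text{ and }\ N^*=0 .
\end{equation}
There is no condition on $p$. When $p=2$, we only take the auxiliary primes to have norm congruent to $1$ modulo $4$. The right hand side follows from (H.3), and it also holds for the elliptic curves mentioned above (Corollary \ref{corell}).

When (\ref{intro}) holds, a basis of $\KS_r(T)$ computes the Fitting ideal of the dual Selmer group. Over a principal ring it also computes the $i$-th Fitting ideal for every $i$, with one reservation: for $(p,i)=(2,1)$ we prove this only under a further condition. We do not discuss the construction of Kolyvagin systems from Euler systems.

The restriction on $p$ comes from the proof that the graph of core vertices is connected. There Mazur and Rubin need a prime at which four given classes are all nonzero (\cite[Proposition 3.6.1]{MR1}), and for $p\leq3$ such a prime need not exist. Our first observation is that \emph{two classes are enough}. Given two core vertices, either one of them can be moved closer to the other, or their Selmer groups are equal; in the latter case a single Selmer class serves both vertices (Theorem \ref{connected}). For $p=2$ and without (H.3), even two non-vanishing conditions can be incompatible. Our second observation is that this cannot happen for classes which are transverse at a common auxiliary prime (Lemma \ref{two}), and that such a prime can always be inserted.

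We now describe the earlier work. Howard constructed Kolyvagin systems from determinants in \cite[Appendix B]{MR1}. Sano (\cite[\S5]{San}) expressed this construction as a regulator map on ``unit systems'', which are the ``Stark systems'' introduced independently by Mazur and Rubin (\cite{MR2}). We use it in \S\ref{secreg}. The use of exterior biduals over Gorenstein rings is due to Sakamoto (\cite{Sak1}) and to Burns and Sano (\cite{BS}). Burns, Sakamoto and Sano proved rigidity in every positive core rank for $p\geq5$, under the analogue of (H.3) (\cite[Theorem 5.2]{BSS}). Our reduction to the residue field and our induction on the dual Selmer group follow \cite{MR1} and \cite{BSS}. Sakamoto (\cite{Sak2}) treated $p=3$ in a special setting which includes elliptic curves, and his method is the one used for $p=3$ in the recent paper \cite{R0}. As far as we know, the residually self-dual case was open for $p=2$, and for general Selmer structures when $p=3$.

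In \S\ref{secalg} we collect some algebra. In \S\ref{statement} we fix the setting, state the main theorem and deduce its corollaries. The new arguments are in \S\ref{seccore}, which concerns the residual representation. In \S\ref{secreg} we construct Kolyvagin systems by regulators, and \S\ref{secpr} completes the proof.

\begin{notation}
Throughout, $p$ is any prime, and $R$ is a finite local Gorenstein ring with maximal ideal $\m$ and residue field $k$ of characteristic $p$. Thus $R$ is self-injective. We fix a generator $\varpi$ of $R[\m]$ and use it to identify $R[\m]$ with $k$. For an $R$-module $X$ we put $X^\vee=\Hom_R(X,R)$. This functor is exact, and on finite modules it is isomorphic to the Pontryagin dual. The absolute Galois group of a field $F$ is denoted by $G_F$.
\end{notation}

\section{Exterior biduals}\label{secalg}

For a finite $R$-module $X$ and $s\geq0$, put
$$\bid^sX=\left(\ext^sX^\vee\right)^\vee .$$
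If $X$ is free, this is $\ext^sX$. An inclusion $X'\subset X$ induces an inclusion $\bid^sX'\subset\bid^sX$. For $\eta\in\bid^sX$, we denote by $\im(\eta)\subset R$ the image of the linear form $\eta$. It does not change when $X$ is enlarged.

For $s\geq1$, each $f\in X^\vee$ defines a contraction
$$f:\bid^sX\longrightarrow\bid^{s-1}X,\qquad (f\eta)(\Phi)=\eta(f\wedge\Phi).$$
Contractions anticommute, and each of them has square zero.

\begin{lemma}\label{bidual}
{\rm(i)} Let $f_1,\ldots,f_t\in X^\vee$, let $X'$ be their common kernel, and let $s\geq1$. Then $\bid^sX'$ consists of the $\eta\in\bid^sX$ with $f_i\eta=0$ for all $i$.

{\rm(ii)} There is a natural isomorphism $(\bid^sX)[\m]\simeq\ext^s_k(X[\m])$. Under it, contraction by $f$ corresponds to contraction by $f|_{X[\m]}:X[\m]\to k$.
\end{lemma}

\begin{proof}
(i) We have $(X')^\vee=X^\vee/(f_1,\ldots,f_t)$. So $\ext^s(X')^\vee$ is the quotient of $\ext^sX^\vee$ by the elements $f_i\wedge\Phi$.

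(ii) Generators of $\m$ give an exact sequence $0\to X[\m]\to X\to X^t$. Dualizing, we get $X^\vee/\m X^\vee=\Hom_k(X[\m],k)$. The claim follows, since $(\bid^sX)[\m]=\Hom_k(\ext_k^s(X^\vee/\m X^\vee),k)$.
\end{proof}

\section{The statement of the main theorem}\label{statement}

Let $K$ be a number field, and $T$ a free $R$-module of finite rank with a continuous $R$-linear action of $G_K$. Fix a power $M$ of $p$ such that $MR=0$ and $M\neq2$. For a subquotient $W$ of $T$, put $W^*=\Hom(W,\mu_M)$. We write $\Tb=T/\m T$, so that $\Tb^*=T^*[\m]$. Multiplication by $\varpi$ gives an isomorphism $\iota:\Tb\to T[\m]$.

Fix a finite Galois extension $L/K$ such that $G_L$ acts trivially on $T$ and $\mu_M$. Let $\Sigma$ be a finite set of places containing the archimedean places, the places above $p$, and those ramified in $L$. Let $\cF$ be a Selmer structure on $T$, that is, a choice of $R$-submodules $H^1_\cF(K_v,T)\subset H^1(K_v,T)$, equal to the unramified subgroup for $v\notin\Sigma$. Any Selmer structure $\cG$ on $T$ induces one on $\Tb$ by taking images. The dual structures $\cG^*$ on $T^*$ and $\Tb^*$ are given by the orthogonal complements under the local Tate pairings. The \emph{core rank} of $\cF$ is
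$$r=\dim_kH^1_\cF(K,\Tb)-\dim_kH^1_{\cF^*}(K,\Tb^*).$$

We assume the following throughout.
\begin{itemize}
\item[(A1)] $\Tb$ is an irreducible $k[G_K]$-module, and $\Tb^{G_K}=(\Tb^*)^{G_K}=0$.
\item[(A2)] We are given $\tau\in\Gal(L/K(\mu_M))$ such that $T/(\tau-1)T\simeq R$.
\item[(A3)] We have $r\geq1$, and $\cF$ is cartesian: for every $v$, the group $H^1_\cF(K_v,\Tb)$ is the inverse image of $H^1_\cF(K_v,T)$ under $\iota$.
\end{itemize}
The cartesian condition is automatic for $v\notin\Sigma$.

Let $\cP_\tau$ be the set of primes outside $\Sigma$ whose Frobenius in $\Gal(L/K)$ is conjugate to $\tau$. Fix a set $\cP\supset\cP_\tau$ of primes outside $\Sigma$ such that every $q\in\cP$ splits completely in $K(\mu_M)$ and satisfies $T/(\mathrm{Fr}_q-1)T\simeq R$. Let $\cN$ be the set of square-free products of primes in $\cP$, including $1$. We call its elements \emph{vertices}, and write $\nu(n)$ for the number of prime factors of $n$.

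For $q\in\cP$, fix a lift $\phi_q\in G_{K_q}$ of Frobenius, and an element $\sigma_q$ of the inertia group which generates its maximal pro-$p$ quotient. Let $W$ be a finite unramified $G_{K_q}$-module killed by $M$. By inflation and restriction, evaluation of cocycles at $\phi_q$ and $\sigma_q$ gives an isomorphism
\begin{equation}\label{local}
(u_q,v_q):H^1(K_q,W)\stackrel{\sim}{\longrightarrow}W/(\phi_q-1)W\oplus W^{\phi_q=1}.
\end{equation}
The kernel of $v_q$ is the unramified subgroup. The kernel of $u_q$ is called the \emph{transverse} subgroup.

On $T$, the map $\phi_q-1$ has free cokernel of rank one, so its image and kernel are direct summands. The same holds on $T^*$. We fix isomorphisms $T/(\phi_q-1)T\simeq R$ and $T^{\phi_q=1}\simeq R$. Then $H^1(K_q,T)=R^2$ and $H^1(K_q,\Tb)=k^2$, compatibly with reduction and with $\iota$. Similarly, $H^1(K_q,\Tb^*)=H^1(K_q,T^*)[\m]$. We also regard $u_q$ and $v_q$ as linear forms on global cohomology, through the localization map $\loc_q$.

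\begin{lemma}\label{orth}
The transverse subgroups of $H^1(K_q,\Tb)$ and $H^1(K_q,\Tb^*)$ are orthogonal complements of each other.
\end{lemma}

\begin{proof}
Let $\chi:G_{K_q}\to\F_p$ be the character with $\chi(\phi_q)=0$ and $\chi(\sigma_q)=1$. The transverse classes are the products of $\chi$ with invariant vectors. By dimension, it suffices to show that $\chi\cup\chi=0$. For odd $p$ this follows from skew-symmetry. For $p=2$, the class $\chi\cup\chi$ is the obstruction to lifting $\chi$ to $\Z/4\Z$. Since $4\mid M$, a lift exists by (\ref{local}).
\end{proof}

For $n\in\cN$, let $\cF(n)$ (resp.\ $\cF^n$) be obtained from $\cF$ by taking the transverse subgroup (resp.\ the whole group) at each $q\mid n$. These structures are cartesian. We put
$$S(n)=H^1_{\cF(n)}(K,\Tb),\quad S^*(n)=H^1_{\cF(n)^*}(K,\Tb^*),\quad Y(n)=H^1_{\cF(n)^*}(K,T^*).$$
We call $n$ a \emph{core vertex} if $S^*(n)=0$.

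\begin{definition}
Let $s\geq1$. A \emph{Kolyvagin system of rank $s$} is a collection
$$\{\kappa_n\in\bid^sH^1_{\cF(n)}(K,T)\mid n\in\cN\}$$
such that, whenever $nq\in\cN$ with $q$ prime,
$$v_q(\kappa_{nq})=u_q(\kappa_n)\quad\text{in }\bid^{s-1}H^1_{\cF^{nq}}(K,T).$$
These systems form an $R$-module $\KS_s(T)$. We define the $k$-vector space $\KS_s(\Tb)$ in the same way.
\end{definition}

\begin{remark}
Our results hold for all the choices made above. To recover the definitions of \cite{MR1} and \cite{BSS}, take $\phi_q$ trivial on the totally ramified extension which defines their transverse condition. Then use $\sigma_q$ to trivialize their factor $G_q$, and choose the two isomorphisms with $R$ so that the finite-singular comparison map becomes the identity.
\end{remark}

Let $\Gamma\subset G_K$ be the coset of $G_L$ lying over $\tau$, and let $W$ be $\Tb$ or $\Tb^*$. For $x\in H^1(K,W)$ and $\gamma\in\Gamma$, the value at $\gamma$ of a cocycle representing $x$ gives a well-defined element
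$$x[\gamma]\in W/(\tau-1)W\simeq k.$$
The restriction of $x$ to $G_L$ is a $G_K$-equivariant homomorphism, and
\begin{equation}\label{affine}
x[h\gamma]\equiv x(h)+x[\gamma]\pmod{(\tau-1)W}\qquad(h\in G_L).
\end{equation}
For any $g\in G_K$, the condition $x(g)\in(g-1)W$ depends only on the conjugacy class of $g$.

\begin{definition}
We call $x$ \emph{visible} if $x[\gamma]\neq0$ for some $\gamma\in\Gamma$, and \emph{invisible} otherwise. Let $N\subset S(1)$ and $N^*\subset S^*(1)$ be the subspaces of invisible classes.
\end{definition}

\begin{lemma}\label{visible}
{\rm(i)} If $x$ is visible, then $\loc_qx\neq0$ for infinitely many $q\in\cP_\tau$.

{\rm(ii)} If $x$ is invisible, then it lies in $H^1(L/K,W)$, and $\loc_qx=0$ for every $q\in\cP_\tau$. If moreover $x$ satisfies the conditions of $\cF$ (resp.\ $\cF^*$) at the places of $\Sigma$, then $x\in N$ (resp.\ $x\in N^*$).
\end{lemma}

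\begin{proof}
(i) Apply the Chebotarev density theorem to a finite Galois extension of $K$ which contains $L$ and through which a cocycle for $x$ factors.

(ii) By (\ref{affine}), the $k$-span of $x(G_L)$ lies in $(\tau-1)W\neq W$. It is stable under $G_K$, so it is zero by (A1). Thus $x$ is inflated from $L$, and is unramified outside $\Sigma$. The other claims follow.
\end{proof}

Our main theorem is the following.

\begin{theorem}\label{main}
Let $p$ be any prime, and assume {\rm(A1)--(A3)}.

{\rm(i)} Suppose that $\dim_kN<r$ and $N^*=0$. Then core vertices exist. For every core vertex $n$, the module $H^1_{\cF(n)}(K,T)$ is free of rank $r$, and
$$\KS_r(T)\longrightarrow\ext^rH^1_{\cF(n)}(K,T),\qquad\kappa\mapsto\kappa_n$$
is an isomorphism. In particular, $\KS_r(T)$ is free of rank one. If $\kappa$ is a basis, then
$$\im(\kappa_n)=\Fitt^0_R(Y(n)^\vee)\quad\text{for all }n\in\cN.$$

{\rm(ii)} In the situation of {\rm(i)}, suppose that $R$ is a principal ideal ring. Then
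\begin{equation}\label{fitt}
\sum_{\nu(n)=i}\im(\kappa_n)=\Fitt_R^i(Y(1)^\vee)
\end{equation}
for every $i\geq0$ with $(p,i)\neq(2,1)$. This also holds for $(p,i)=(2,1)$ if there is $\gamma\in\Gamma$ such that $x[\gamma]=0$ for all $x$ in $S(1)$ and in $S^*(1)$.

{\rm(iii)} Conversely, if $\cP=\cP_\tau$ and $\KS_r(T)$ is free of rank one, then $\dim_kN<r$ and $N^*=0$.
\end{theorem}

By Lemma \ref{visible} (ii), we see at once that hypothesis (H.4) can be dropped.

\begin{corollary}
Assume {\rm(A1)--(A3)} and $H^1(L/K,\Tb)=H^1(L/K,\Tb^*)=0$. Then the conclusions of Theorem \ref{main} {\rm(i)} hold, for every $p$.
\end{corollary}

Next, let $E$ be an elliptic curve over $K=\Q$. Take $R=\Z/p^m\Z$, $T=E[p^m]$, and $L=\Q(E[M])$. For each place $v$, let $H^1_\cF(\Q_v,T)$ be the image of $H^1(\Q_v,T_pE)$. Let $\cP$ be the set of primes $q\notin\Sigma$ such that $q\equiv1\pmod M$ and $E(\F_q)[p^m]\simeq R$. The fine Selmer group is
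$$\mathrm{Sel}_0=\ker\Big(H^1(\Q,E[p^\infty])\to\prod_vH^1(\Q_v,E[p^\infty])\Big).$$

\begin{corollary}\label{corell}
Let $p$ be any prime such that $G_\Q\to\GL_2(\Z_p)$ is surjective. Then $\KS_1(E[p^m])$ is free of rank one over $\Z/p^m\Z$, and a basis $\kappa$ satisfies
$$\sum_{\nu(n)=i}\im(\kappa_n)=\Fitt^i_R(\mathrm{Sel}_0[p^m]^\vee)$$
for $(p,i)\neq(2,1)$. This also holds for $(p,i)=(2,1)$ if $E$ has multiplicative reduction at an odd prime at which its minimal discriminant has odd valuation.
\end{corollary}

\begin{proof}
Condition (A1) is clear, and (A2) holds with $\tau=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We have
$$H^1(\Q_v,E[p^m])/H^1_\cF(\Q_v,E[p^m])=H^2(\Q_v,T_pE)[p^m],$$
and on these quotients $\iota$ induces the inclusion of the $p$-torsion in the $p^m$-torsion. So $\cF$ is cartesian. By the Greenberg--Wiles formula (\cite[(8.7.9)]{NSW}),
$$r=\sum_v\big(\dim H^1(\Q_v,T_pE)/p-\dim E(\Q_v)[p]\big).$$
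For finite $v$, the torsion subgroup of $H^1(\Q_v,T_pE)$ is $E(\Q_v)[p^\infty]$. Hence the term at $v$ is the rank of $H^1(\Q_v,T_pE)$, which is $2$ for $v=p$ and $0$ otherwise. The term at $\infty$ is $1-2$ if $p=2$ and $E(\mathbb R)$ is disconnected, and $0-1$ otherwise. So $r=1$. By local duality and $E(\Q)[p]=0$, we have $Y(1)=\mathrm{Sel}_0[p^m]$.

Let $x\in H^1(\Q,E[p])$ be invisible. It is represented by a cocycle on $\GL_2(\Z/M\Z)$. Since $\tau'=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ is conjugate to $\tau$, we have $x(\tau)=\alpha e_1$ and $x(\tau')=\beta e_2$ in the standard basis. After subtracting the coboundary of $\beta e_1+\alpha e_2$, the cocycle vanishes on $\tau$ and $\tau'$. These generate $\SL_2(\Z/M\Z)$, which has no nonzero invariants in $E[p]$. So $x=0$ by inflation and restriction. Thus $N=N^*=0$, and Theorem \ref{main} applies.

Finally, let $p=2$, and let $\ell$ be a prime as in the last assertion. By the theory of the Tate curve, a generator $\sigma$ of the tame inertia group at $\ell$ acts on $T_2E$ by $\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$ with $c$ odd, in a suitable basis. This matrix is conjugate to $\tau$. The first cohomology of the inertia group with values in $T_2E$ is then torsion-free, while $H^1(\Q_\ell,T_2E)$ is finite. So $H^1_\cF(\Q_\ell,E[2])$ lies in the unramified subgroup, and equals it by dimension. The dual condition is therefore unramified too. Hence a suitable conjugate $\gamma$ of a lift of $\sigma$ satisfies the condition of Theorem \ref{main} (ii).
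\end{proof}

\section{Core vertices}\label{seccore}

The goal of this section is Theorem \ref{injective}, which says that a Kolyvagin system for $\Tb$ is determined by its value at one core vertex.

We recall Poitou--Tate duality (\cite[Theorem I.4.10]{Mi}, \cite[Theorem 2.3.4]{MR1}). If $\cG\subset\cG'$ are Selmer structures on a subquotient $W$ of $T$, there is an exact sequence
\begin{multline}\label{PT}
0\to H^1_\cG(K,W)\to H^1_{\cG'}(K,W)\to\bigoplus_vH^1_{\cG'}(K_v,W)/H^1_\cG(K_v,W)\\
\to H^1_{\cG^*}(K,W^*)^\vee\to H^1_{(\cG')^*}(K,W^*)^\vee\to0 .
\end{multline}
Let $n\in\cN$ and $\ell\in\cP$, where $\ell$ may or may not divide $n$. Let $S_\ell(n)$ be the kernel of $\loc_\ell$ on $S(n)$. Let $S^{*\ell}(n)\supset S^*(n)$ be the corresponding dual Selmer group, obtained by dropping the condition at $\ell$. From (\ref{PT}) we get
\begin{equation}\label{dim}
\begin{aligned}
\dim S(n)-\dim S^*(n)&=r,\\
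\dim S_\ell(n)-\dim S^{*\ell}(n)&=r-1,\\
\dim H^1_{\cF^n}(K,\Tb)-\dim H^1_{(\cF^n)^*}(K,\Tb^*)&=r+\nu(n).
\end{aligned}
\end{equation}

\begin{lemma}\label{two}
Let $a\in H^1(K,\Tb)$ be visible. Let $B\subset H^1(K,\Tb^*)$ be a nonzero subspace whose nonzero elements are all visible. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $p$ is odd;
\item[(b)] $\dim B\geq2$;
\item[(c)] there is $\gamma_1\in\Gamma$ with $a[\gamma_1]=0$ and $b[\gamma_1]=0$ for all $b\in B$;
\item[(d)] $a$ and all elements of $B$ are transverse at some $q_0\in\cP_\tau$.
\end{itemize}
Then there are infinitely many $q\in\cP_\tau$ such that $\loc_qa\neq0$ and $\loc_qB\neq0$.
\end{lemma}

\begin{proof}
Condition (d) implies (c): take for $\gamma_1$ a conjugate of $\phi_{q_0}$ lying in $\Gamma$. By the Chebotarev density theorem, it suffices to find $\gamma\in\Gamma$ and $b\in B$ with $a[\gamma]\neq0$ and $b[\gamma]\neq0$. Suppose that there are none.

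Choose $\gamma_0\in\Gamma$ with $a[\gamma_0]\neq0$, and put
$$H=\{h\in G_L\mid a(h)\in(\tau-1)\Tb\}.$$
For $b\in B$ we have $b[\gamma_0]=0$. So, by (\ref{affine}), $\beta_b(h)=b[h\gamma_0]$ is a homomorphism on $G_L$, and it is nonzero if $b\neq0$. It vanishes at every $h$ with $a[h\gamma_0]\neq0$. These $h$ fill up $G_L$, apart from at most one nontrivial coset of $H$. If $[G_L:H]\neq2$, they generate $G_L$, which contradicts $B\neq0$.

Hence $[G_L:H]=2$. Since $G_L/H$ embeds in $k$, we get $p=2$, so (a) fails. For $h\notin H$, the $k$-linear map $b\mapsto\beta_b(h)$ embeds $B$ in $k$, so (b) fails. Finally, if $a[\gamma_1]=0$, then $\gamma_1=h\gamma_0$ with $h\notin H$, and $b[\gamma_1]\neq0$ for $b\neq0$. So (c) fails as well.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $n$ is divisible by a prime of $\cP_\tau$, and that $a\in S(n)$ and $b\in S^*(n)$ are visible. Then there is $q\in\cP_\tau$, prime to $n$, such that $u_q(a)\neq0$ and $\dim S^*(nq)=\dim S^*(n)-1$.
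\end{lemma}

\begin{proof}
By Lemma \ref{orth}, both classes are transverse at the primes dividing $n$. By Lemma \ref{two} (d), there is $q\in\cP_\tau$, prime to $n$, at which both are nonzero. Then $\dim S_q(n)=\dim S(n)-1$, so $S^{*q}(n)=S^*(n)$ by (\ref{dim}). Thus $S^*(nq)$ consists of the classes in $S^*(n)$ which are transverse at $q$. These classes are unramified at $q$, so $S^*(nq)$ is the kernel of the nonzero linear form $\loc_q$ on $S^*(n)$.
\end{proof}

\begin{corollary}\label{exist}
If $\dim N<r$, there is $n\in\cN$ with $S^*(n)\subset N^*$.
\end{corollary}

\begin{proof}
Among the vertices divisible by a prime of $\cP_\tau$, take $n$ with $\dim S^*(n)$ minimal. Since $\dim S(n)\geq r$, the space $S(n)$ contains a visible class, by Lemma \ref{visible} (ii). By Lemma \ref{descent}, $S^*(n)$ contains none. So it lies in $N^*$.
\end{proof}

For $n\in\cN$ and $\ell\in\cP$, let $n\ast\ell$ denote $n\ell$ if $\ell\nmid n$, and $n/\ell$ if $\ell\mid n$.

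\begin{lemma}\label{edge}
If $n$ is a core vertex and $\loc_\ell S(n)\neq0$, then $n\ast\ell$ is a core vertex and $\loc_\ell S(n\ast\ell)\neq0$.
\end{lemma}

\begin{proof}
We have $\dim S_\ell(n)=r-1$, so $S^{*\ell}(n)=0$ by (\ref{dim}). This group contains $S^*(n\ast\ell)$. Hence $n\ast\ell$ is a core vertex, and $S(n\ast\ell)$ has dimension $r$. Its subspace $S_\ell(n\ast\ell)=S_\ell(n)$ is therefore proper.
\end{proof}

In the situation of Lemma \ref{edge}, we join $n$ and $n\ast\ell$ by an edge. This defines the graph of core vertices of Mazur and Rubin.

\begin{lemma}\label{unlock}
Let $n$ be a core vertex with $\loc_\ell S(n)=0$. Then $B=S^{*\ell}(n)$ has dimension one. Suppose that $q\in\cP$ is prime to $n$ and $\ell$, and that $\loc_qS(n)\neq0$ and $\loc_qB\neq0$. Then there are edges joining $n$ to $nq$, and $nq$ to $nq\ast\ell$.
\end{lemma}

\begin{proof}
The first claim follows from (\ref{dim}). By Lemma \ref{edge}, $nq$ is a core vertex joined to $n$, and $\loc_qS(nq)$ is the whole transverse line. Let $b$ generate $B$. Its localization at $q$ is nonzero and unramified. By Lemma \ref{orth}, there is $z\in S(nq)$ whose local Tate pairing $\langle z,b\rangle_q$ is nonzero. At every place other than $q$ and $\ell$, the classes $z$ and $b$ lie in orthogonal local conditions. The sum of all the local pairings is zero, so $\loc_\ell z\neq0$. Now apply Lemma \ref{edge} again.
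\end{proof}

\begin{theorem}\label{connected}
If $\dim N<r$ and $N^*=0$, the graph of core vertices is connected.
\end{theorem}

\begin{proof}
Let $n$ and $n'$ be core vertices, and let $D$ be the set of primes dividing exactly one of them. We join them by induction on $|D|$. We may assume that $D\neq\emptyset$.

\textbf{Step 1.} If $\loc_\ell S(n)\neq0$ for some $\ell\in D$, we move from $n$ to $n\ast\ell$ and apply the inductive hypothesis. Otherwise every class in $S(n)$ is zero at all primes of $D$, and so belongs to $S(n')$. Both spaces have dimension $r$. Hence we may assume that
\begin{equation}\label{same}
S(n)=S(n'),\qquad\loc_\ell S(n)=0\quad\text{for all }\ell\in D.
\end{equation}
Since $\dim N<r$, this space contains a visible class $a$.

\textbf{Step 2.} We arrange that $n$ and $n'$ have a common prime factor in $\cP_\tau$. By Lemma \ref{visible} (i), there is $q_0\in\cP_\tau$, prime to $n$ and $n'$, with $\loc_{q_0}a\neq0$. By (\ref{same}), $n$ is joined to $nq_0$ and $n'$ to $n'q_0$. We replace $(n,n')$ by $(nq_0,n'q_0)$, which does not change $D$, and apply Step 1 again. Thus we may assume that (\ref{same}) holds, that $a\in S(n)$ is visible, and that some $q_0\in\cP_\tau$ divides both $n$ and $n'$.

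\textbf{Step 3.} Take $\ell\in D$, and put $B=S^{*\ell}(n)$. Since $N^*=0$, its nonzero elements are visible by Lemma \ref{visible} (ii). As $q_0\neq\ell$, the class $a$ and the elements of $B$ are transverse at $q_0$. Lemma \ref{two} (d) gives a prime $q$, dividing neither $n$ nor $n'$, with $\loc_qa\neq0$ and $\loc_qB\neq0$. By Lemma \ref{unlock}, there is a path from $n$ to $nq\ast\ell$. Since $a\in S(n')$, there is an edge from $n'$ to $n'q$. The vertices $nq\ast\ell$ and $n'q$ differ exactly at the primes of $D\setminus\{\ell\}$, so the inductive hypothesis applies.
\end{proof}

\begin{theorem}\label{injective}
Suppose that $\dim N<r$ and $N^*=0$. If $\kappa\in\KS_r(\Tb)$ vanishes at one core vertex, then $\kappa=0$.
\end{theorem}

\begin{proof}
If core vertices $n$ and $nq$ are joined by an edge, then $u_q$ is injective on the line $\ext^rS(n)$, and $v_q$ is injective on the line $\ext^rS(nq)$. So $\kappa_n=0$ if and only if $\kappa_{nq}=0$. By Theorem \ref{connected}, $\kappa$ vanishes at every core vertex.

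Suppose that $\kappa_n\neq0$ for some $n$. Let $U\subset S(n)$ be spanned by the vectors $f_1\cdots f_{r-1}\kappa_n$, where the $f_i$ are linear forms on $S(n)$. A linear form which vanishes on $U$ contracts $\kappa_n$ to zero. So $\kappa_n\in\ext^rU$ by Lemma \ref{bidual} (i), and $\dim U\geq r$. Hence some $a=f_1\cdots f_{r-1}\kappa_n$ is visible. For $q\in\cP$ prime to $n$, we have
\begin{equation}\label{propagate}
u_q(a)\neq0\ \Longrightarrow\ u_q(\kappa_n)\neq0\ \Longrightarrow\ \kappa_{nq}\neq0 .
\end{equation}
By Lemma \ref{visible} (i), $\kappa$ is therefore nonzero at some vertex divisible by a prime of $\cP_\tau$.

Among such vertices, take $n$ with $\dim S^*(n)$ minimal, and choose $a$ as above. Since $n$ is not a core vertex and $N^*=0$, the space $S^*(n)$ contains a visible class. Lemma \ref{descent} and (\ref{propagate}) now contradict the minimality.
\end{proof}

\section{Kolyvagin systems from regulators}\label{secreg}

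The results of this section are essentially known (see \cite{MR1}, \cite{San}, \cite{Sak1}, \cite{BSS}). We prove them because the references work under hypotheses that we have dropped.

\begin{lemma}\label{free}
Let $\cG$ be $\cF(n)$ or $\cF^n$.

{\rm(i)} The map $\iota$ and the inclusion $\Tb^*\subset T^*$ induce isomorphisms
$$H^1_\cG(K,\Tb)\simeq H^1_\cG(K,T)[\m],\qquad H^1_{\cG^*}(K,\Tb^*)\simeq H^1_{\cG^*}(K,T^*)[\m].$$

{\rm(ii)} If $H^1_{\cG^*}(K,\Tb^*)=0$, then $H^1_{\cG^*}(K,T^*)=0$, and $H^1_\cG(K,T)$ is free of rank $\dim H^1_\cG(K,\Tb)$.
\end{lemma}

\begin{proof}
(i) Let $W$ be $T$ or $T^*$. Generators of $\m$ give an injection $W/W[\m]\to W^t$. By (A1), no subquotient of $W^t$ has nonzero $G_K$-invariants. So the maps
\begin{equation}\label{inj}
H^1(K,W[\m])\to H^1(K,W),\qquad H^1(K,W/W[\m])\to H^1(K,W)^t
\end{equation}
are injective, and $H^1(K,W[\m])=H^1(K,W)[\m]$. The local conditions on $W[\m]$ are the inverse images of those on $W$. For $T$ this is the cartesian condition, and for $T^*$ it follows from local duality.

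(ii) The first claim follows from (i). Put $X=H^1_\cG(K,T)$. We show that the reduction map $X\to H^1_\cG(K,\Tb)$ is surjective. Let $\Sigma'$ consist of $\Sigma$ and the primes dividing $n$. Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma'$.

At the places of $\Sigma'$, give $\m T$ the inverse images of the local conditions on $T$. The dual conditions on $(\m T)^*=T^*/T^*[\m]$ are the images of those on $T^*$. By (\ref{inj}), the dual Selmer group of $\m T$ embeds in $H^1_{\cG^*}(K,T^*)^t$, so it vanishes. By Poitou--Tate duality, the map
$$H^2(G,\m T)\to\bigoplus_{v\in\Sigma'}H^2(K_v,\m T)$$
is then injective, and the map
$$H^1(G,\m T)\to\bigoplus_{v\in\Sigma'}H^1(K_v,\m T)/H^1_\cG(K_v,\m T)$$
is surjective. A class in $H^1_\cG(K,\Tb)$ lifts to $H^1_\cG(K_v,T)$ at each $v\in\Sigma'$. By the injectivity, it lifts to $H^1(G,T)$. By the surjectivity, the lift can be corrected to lie in $X$.

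Reduction followed by $\iota$ is multiplication by $\varpi$, so $\varpi X=X[\m]$. Choose $x_1,\ldots,x_s\in X$ such that the $\varpi x_i$ form a basis of $X[\m]$. The resulting map $R^s\to X$ is an isomorphism on $\m$-torsion. Hence it is injective, and it splits because $R$ is self-injective. A complement has no $\m$-torsion, so it is zero.
\end{proof}

By Lemmas \ref{bidual} (ii) and \ref{free} (i), there is an isomorphism
\begin{equation}\label{socle}
\KS_r(T)[\m]\simeq\KS_r(\Tb),
\end{equation}
which is compatible with evaluation at each vertex.

Write $\cP=\{q_1,q_2,\ldots\}$, and put $n_j=q_1\cdots q_j$ and $X_j=H^1_{\cF^{n_j}}(K,T)$. For $n\mid n_j$, define $\psi^{(n)}=(\psi_1,\ldots,\psi_j):X_j\to R^j$ by
$$\psi_i=\begin{cases}-u_{q_i}&\text{if }q_i\mid n,\\ v_{q_i}&\text{if }q_i\nmid n.\end{cases}$$
Its kernel is $H^1_{\cF(n)}(K,T)$.

\begin{proposition}\label{regulator}
Let $s\geq1$, and suppose that $X_j$ is free of rank $s+j$ for all $j\geq j_0$. Then there is $\kappa\in\KS_s(T)$ such that
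$$\im(\kappa_n)=\Fitt^0_R\big(\coker(\psi^{(n)}:X_j\to R^j)\big)$$
whenever $j\geq j_0$ and $n\mid n_j$.
\end{proposition}

\begin{proof}
For $j\geq j_0$, the map $v_{q_{j+1}}:X_{j+1}\to R$ has kernel $X_j$, so it is surjective by comparison of lengths. Thus we can choose bases $\varepsilon_j$ of $\ext^{s+j}X_j$ with $v_{q_{j+1}}(\varepsilon_{j+1})=\varepsilon_j$. Up to signs, this is a unit system in the sense of \cite[\S5]{San}. Its regulator is
$$\kappa_n=\psi_1\psi_2\cdots\psi_j(\varepsilon_j)\qquad(n\mid n_j),$$
which is independent of $j$.

Each $\psi_i$ contracts $\kappa_n$ to zero, so $\kappa_n\in\bid^sH^1_{\cF(n)}(K,T)$ by Lemma \ref{bidual} (i). Suppose that $nq\mid n_j$. Interchanging two contractions, we get
$$v_q(\kappa_{nq})=v_q\cdots(-u_q)\cdots(\varepsilon_j)=u_q\cdots v_q\cdots(\varepsilon_j)=u_q(\kappa_n).$$
So $\kappa\in\KS_s(T)$. Take a basis of $X_j$ whose exterior product is $\varepsilon_j$. The coordinates of $\kappa_n$ in this basis are, up to sign, the $j\times j$ minors of $\psi^{(n)}$. This proves the formula.
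\end{proof}

\section{The proof of the main theorem}\label{secpr}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
By Corollary \ref{exist}, there is a core vertex. For large $j$ it divides $n_j$, so $H^1_{(\cF^{n_j})^*}(K,\Tb^*)=0$. By Lemma \ref{free} (ii) and (\ref{dim}), we have $H^1_{(\cF^{n_j})^*}(K,T^*)=0$, and $X_j$ is free of rank $r+j$. By (\ref{PT}), the cokernel of $\psi^{(n)}$ is $Y(n)^\vee$. Proposition \ref{regulator} therefore gives $\kappa\in\KS_r(T)$ with
$$\im(\kappa_n)=\Fitt_R^0(Y(n)^\vee)\quad\text{for all }n\in\cN.$$

Let $n$ be any core vertex. By Lemma \ref{free} (ii), $Y(n)=0$ and $H^1_{\cF(n)}(K,T)$ is free of rank $r$. So $\kappa_n$ is a basis of $\ext^rH^1_{\cF(n)}(K,T)$, and evaluation at $n$ is surjective. By (\ref{socle}) and Theorem \ref{injective}, its kernel has no nonzero $\m$-torsion. Since $\m$ is nilpotent, the kernel is zero. Hence $\kappa$ is a basis of $\KS_r(T)$, and every other basis is a unit multiple of it.
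\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
Write $Y(1)=C_1\oplus C_2\oplus\cdots$, where $C_t$ is cyclic of length $e_t$, with $e_1\geq e_2\geq\cdots$ and $e_t=0$ for large $t$. By (i), formula (\ref{fitt}) follows if the least length of $Y(n)$, for $\nu(n)=i$, is $\sum_{t>i}e_t$.

The module $Y(n)$ contains the kernel of the localization map on $Y(1)$ at the primes dividing $n$. The image of this map lies in the sum of the unramified subgroups, which is isomorphic to $R^i$. So the image is a quotient of $Y(1)$ generated by $i$ elements, and has length at most $e_1+\cdots+e_i$. This gives the lower bound.

For the upper bound, put $B=(C_1\oplus\cdots\oplus C_i)[\m]\subset S^*(1)$. For $0\leq t\leq i$, we construct a product $d_t$ of $t$ primes of $\cP_\tau$ such that
$$Y(d_t)\subset Y(1),\qquad\dim(B\cap Y(d_t))\leq i-t.$$
This suffices, since $Y(d_i)$ then embeds in $\bigoplus_{t>i}C_t$.

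Take $d_0=1$, and suppose that $d=d_t$ is given, with $t<i$. The module $H^1_{\cF(d)}(K,T)$ is the kernel of a map $R^{r+j}\to R^j$. Since $R$ is principal, it contains a free module of rank $r$. As $\dim N<r$, there are $x\in H^1_{\cF(d)}(K,T)$ and a visible $a\in S(d)$ with $\iota(a)=\varpi x$.

Put $B_t=B\cap Y(d)\subset S^*(d)$. Choose $q\in\cP_\tau$, prime to $d$, such that $\loc_qa\neq0$, and such that $\loc_qB_t\neq0$ if $\dim B_t=i-t$. If the last condition is not needed, use Lemma \ref{visible} (i). Otherwise use Lemma \ref{two}: condition (d) holds when $t\geq1$, and one of (a), (b), (c) holds by assumption when $t=0$.

Now $u_q(x)$ is a unit, so $H^1_{\cF(d)}(K,T)$ surjects onto the unramified subgroup at $q$. By (\ref{PT}), dropping the condition at $q$ does not enlarge $Y(d)$. The orthogonal complements of the unramified and transverse subgroups intersect trivially, so $Y(dq)$ is the kernel of $\loc_q$ on $Y(d)$. Hence $d_{t+1}=dq$ has the required properties.
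\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
By (\ref{socle}), we have $\dim\KS_r(\Tb)=1$. Since $\cP=\cP_\tau$, Lemma \ref{visible} (ii) shows that $N\subset S(n)$ and $N^*\subset S^*(n)$ for all $n$, and that every $u_q$ and $v_q$ vanishes on $N$.

Suppose that $\dim N\geq r$. Then every collection of elements $\kappa_n\in\ext^rN$ is a Kolyvagin system, so $\KS_r(\Tb)$ has infinite dimension. Hence $\dim N<r$.

Put $e=\dim N^*$. The finite groups $H^1_{(\cF^{n_j})^*}(K,\Tb^*)$ decrease with $j$, and their intersection is $N^*$ by Lemma \ref{visible}. By (\ref{dim}), $H^1_{\cF^{n_j}}(K,\Tb)$ has dimension $r+e+j$ for large $j$. Proposition \ref{regulator}, applied to $k$ and $\Tb$, gives a system $\kappa'\in\KS_{r+e}(\Tb)$.

By Corollary \ref{exist}, there is $n$ with $S^*(n)=N^*$, so that $\dim S(n)=r+e$. For this $n$ the map $\psi^{(n)}$ is surjective by dimension, and $\kappa'_n$ is a basis of $\ext^{r+e}S(n)$. For any linear forms $f_1,\ldots,f_e$ on $H^1(K,\Tb)$, the collection $f_1\cdots f_e\kappa'$ belongs to $\KS_r(\Tb)$, because contractions anticommute. The values of these systems at $n$ span $\ext^rS(n)$. Therefore
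$$1=\dim\KS_r(\Tb)\geq\binom{r+e}{r}.$$
Since $r\geq1$, we conclude that $e=0$.
\end{proof}

\end{document}
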